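\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GGm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\KSt}{\mathrm{K}_0(\mathrm{Stack}_k)}
\newcommand{\stack}[1]{\mathcal{#1}}

\title[Kummer elements and motivic classes]
{Kummer elements and the motivic classes of $\BB\PGL_2$ and $\BB\PGL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

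\begin{document}

\begin{abstract}
We give a short proof of Bergh's theorem that
$\{\BB\PGL_n\} = \{\PGL_n\}^{-1}$ in the Grothendieck ring of stacks when $n$
is $2$ or $3$. The proof uses a single variety, the cone of matrices with
characteristic polynomial of the form $t^n - a$. Its two ingredients are
Hilbert's Theorem~90 and Springer's theorem on extensions of odd degree.
\end{abstract}

\maketitle

\section*{Introduction}
Every algebraic stack $\stack{X}$ of finite type over a field $k$, with affine
stabilisers, has a class $\{\stack{X}\}$ in Ekedahl's Grothendieck ring $\KSt$
\cite{ekedahl}. Call a $G$-torsor $\stack{Y} \to \stack{X}$
\emph{multiplicative} if $\{\stack{Y}\} = \{G\}\{\stack{X}\}$. All torsors for
$\GL_n$ and $\SL_n$ have this property, but Ekedahl found $\PGL_n$-torsors which
do not. Bergh discovered that the universal torsor $\Spec k \to \BB\PGL_n$ is
nevertheless multiplicative for $n = 2, 3$. The purpose of this article is to
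give a simpler proof of his result, in the following form.

\begin{maintheorem}
\label{main}
Suppose that $n \in \{2, 3\}$ and that the field $k$ contains a primitive $n$-th
root of unity. Then $\{\PGL_n\}\{\BB\PGL_n\} = 1$ in $\KSt$.
\end{maintheorem}

\noindent
This contains \cite[Theorem~A]{bergh}, where $n!$ is also required to be
invertible in $k$. A closing remark extends the formula to all fields of
characteristic~$n$.

For $n = 3$, Bergh stratifies the space of plane cubics. The singular cubics
form eight orbits. One of them leads to his auxiliary theorem on groups of
monomial matrices, which rests on stably rational tori and Burnside rings. The
smooth cubics form a gerbe over the moduli stack of elliptic curves, whose class
is found using the Weil pairing. None of this is needed here. We know of no
other earlier proof for $n = 3$. The case $n = 2$ also follows, through
$\PGL_2 \cong \SO_3$, from the work of Dhillon and Young \cite{dy} or of Talpo
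and Vistoli \cite{tv} on orthogonal groups.

We let $G = \PGL_n$ act by conjugation on the cone $Z$ of matrices whose
characteristic polynomial has the form $t^n - a$. The torsor $Z \to [Z/G]$ is
multiplicative away from the origin. Where $a = 0$, this is because a division
algebra has no non-zero nilpotents. Where $a \neq 0$, that is, on the
\emph{Kummer elements}, Hilbert's Theorem~90 lets us replace $\PGL_n$ by $\SL_n$
without changing the quotient stack. On the other hand, $Z$ is a vector space
for $n = 2$ and a quadric for $n = 3$, and in both cases it is isomorphic to all
its twists by $G$-torsors over fields. These facts give
\[
\bigl(\{Z\} - 1\bigr)\bigl(\{G\}\{\BB G\} - 1\bigr) = 0,
\]
and the first factor is a unit.

Several of the ideas have been used before. Solving for the contribution of the
origin in a representation is the method of \cite{tv} and \cite{pt}, where null
cones of quadratic forms occur as strata. The adjoint representation, and the
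isomorphism between the maximal tori of $\PGL_n$ and $\SL_n$ which respects
cyclic permutations, appear in the work of Vezzosi \cite{vezzosi} and Vistoli
\cite{vistoli} on Chow rings. Applying Springer's theorem to our quadric is a
known way to prove Wedderburn's theorem that central simple algebras of degree
three are cyclic.

\subsection*{Outline}
Section~\ref{prel} lists the classical facts that we use, and Section~\ref{gro}
contains the formal properties of $\KSt$. In Section~\ref{cone} we treat the two
non-zero strata of $Z$, for any prime $n$. The restriction $n \leq 3$ enters
only in Section~\ref{pgl}, where Theorem~\ref{main} is proved.

\section{Preliminaries}
\label{prel}
Schemes and stacks whose classes we take are of finite type over $k$ and have
affine stabilisers. Torsors and quotients are formed in the fppf topology, and
the word \emph{locally} refers to this topology. Throughout, $n$ is a prime and
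$G = \PGL_n$ acts on the matrix algebra $\Mat_n$ by conjugation.

Over a field $F \supset k$, the $G$-torsors correspond to the central simple
$F$-algebras $A$ of degree $n$, the trivial torsor corresponding to $\Mat_n(F)$.
An invariant subscheme $X \subset \Mat_n$ descends to a subscheme $X_A$ of the
affine space underlying $A$. This is the fibre of $[X/G] \to \BB G$ at $A$, so an
$F$-point of $[X/G]$ is a pair $(A, x)$ with $x \in X_A(F)$. The characteristic
polynomial descends to the reduced characteristic polynomial of $A$. Since $n$
is prime, $A$ is either split or a division algebra, and it is split by a field
extension of degree $1$ or $n$. See \cite[Chapters~2 and~4]{gs} for these facts.

\emph{Springer's theorem} states that an anisotropic quadratic form over a field
of any characteristic stays anisotropic over every field extension of odd degree
\cite[Corollary~18.5]{ekm}. By the existence and uniqueness of the Witt
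decomposition \cite[Theorem~8.5]{ekm}, it follows that a form which becomes
hyperbolic over such an extension is itself hyperbolic.

Finally, let an algebraic group $H$ act on a scheme $X$, and let $X \to S$ be an
invariant morphism with a section $c$. Suppose that every point of $X$ with
values in an $S$-scheme is locally a translate of $c$. Then $X$ is the quotient
$H_S/H_c$, where $H_c \to S$ is the stabiliser of $c$, and therefore
\begin{equation}
\label{eq-orbit}
[X/H] \simeq \BB_S H_c.
\end{equation}

\section{The Grothendieck ring of stacks}
\label{gro}
The ring $\KSt$ is additively generated by the equivalence classes of stacks,
with multiplication given by the product over $k$. Put $\LL = \{\Aff^1\}$. The
relations are the scissors relations
$\{\stack{X}\} = \{\stack{Z}\} + \{\stack{X} \setminus \stack{Z}\}$ for
$\stack{Z} \subset \stack{X}$ closed, and $\{\stack{E}\} = \LL^r\{\stack{X}\}$
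for $\stack{E} \to \stack{X}$ a vector bundle of rank~$r$.

Every $\GL_m$-torsor $\stack{Y} \to \stack{X}$ is multiplicative
\cite[Proposition~1.1]{ekedahl}:
\begin{equation}
\label{eq-gl}
\{\stack{Y}\} = \{\GL_m\}\{\stack{X}\},
\qquad
\{\GL_m\} = \prod_{i = 0}^{m - 1}(\LL^m - \LL^i).
\end{equation}
Indeed, $\stack{Y}$ is a bundle of frames, and once $i$ vectors of a frame are
chosen, the next ranges over the complement of a rank $i$ subbundle in a rank
$m$ vector bundle. Applied to $\Spec k \to \BB\GL_m$, the formula shows that
$\LL$ and all $\LL^m - 1$ with $m \geq 1$ are units. Applied to the
$\GGm$-torsor $\GL_n \to G$, it gives $\{\GL_n\} = (\LL - 1)\{G\}$.

We also need the usual spreading-out argument, variants of which are found in
\cite[\S 1]{ekedahl} and \cite[\S 2]{bergh}.

\begin{prop}
\label{gro-fib}
Let $X$ be a quasi-affine $G$-scheme, let $\stack{Y} \to [X/G]$ be an affine
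morphism and let $W$ be a scheme. Suppose that for every field $F \supset k$,
the fibre of $\stack{Y}$ over every $F$-point of $[X/G]$ is isomorphic to $W_F$.
Then $\{\stack{Y}\} = \{W\}\{[X/G]\}$.
\end{prop}
\begin{proof}
Embed $G$ in some $\GL_m$. The quotient $P = (\GL_m \times X)/G$ is a
$\GL_m$-torsor over $[X/G]$, and it is a scheme because it is quasi-affine over
$\GL_m/G$. Let $Y \to P$ be the pullback of $\stack{Y}$.

Let $P' \subset P$ be a non-empty reduced closed subscheme. The schemes $Y$ and
$W \times P$ are isomorphic over a generic point of $P'$. Being of finite
presentation, they are isomorphic over a non-empty open subscheme of $P'$.
Noetherian induction and the scissors relations give $\{Y\} = \{W\}\{P\}$. By
\eqref{eq-gl}, this is the desired identity multiplied by the unit $\{\GL_m\}$.
\end{proof}

\section{The cone of Kummer elements}
\label{cone}
Assume that $k$ contains a primitive $n$-th root of unity $\zeta$. Let
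$Z \subset \Mat_n$ be the closed subscheme on which the coefficients of
$t, \ldots, t^{n - 1}$ in the characteristic polynomial vanish. On $Z$, this
polynomial is $t^n - a$ for an invariant function $a$. We divide $Z$ into three
invariant strata: the origin, the locus $N$ of non-zero matrices with $a = 0$,
and the open locus $U$ where $a$ is invertible.

\begin{prop}
\label{cone-nil}
We have $\{N\} = \{G\}\{[N/G]\}$.
\end{prop}
\begin{proof}
Let $(A, x)$ be a point of $[N/G]$ over a field $F$. Then $x \neq 0$, while
$x^n = 0$ by the Cayley--Hamilton theorem. Hence $A$ is not a division algebra,
so it is split. The fibre of $N \to [N/G]$ over $(A, x)$ is the torsor
corresponding to $A$, and is thus isomorphic to $G_F$. Now apply
Proposition~\ref{gro-fib}.
\end{proof}

\begin{prop}
\label{cone-kum}
The stacks $[U/G]$ and $[U/\SL_n]$ are equivalent, and $\{U\} = \{G\}\{[U/G]\}$.
\end{prop}
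\begin{proof}
View $U$ as a scheme over $S = \Spec k[a, a^{-1}]$. For a
$k[a, a^{-1}]$-algebra $R$, put $E_R = R[t]/(t^n - a)$, and let $\sigma$ be its
$R$-automorphism $t \mapsto \zeta t$. The matrix of multiplication by $t$ in the
basis $1, t, \ldots, t^{n - 1}$ defines a section $c$ of $U \to S$.

Locally on $R$ we may write $a = \lambda^n$. The differences of the roots
$\zeta^i\lambda$ are then units, so the Chinese remainder theorem gives
\begin{equation}
\label{eq-split}
E_R \cong R \times \cdots \times R,
\qquad
u \mapsto (u_1, \ldots, u_n), \quad u_i = u(\zeta^i\lambda).
\end{equation}
In these coordinates, $\sigma$ is the cyclic shift and the norm of $u$ is
$u_1 \cdots u_n$.

\emph{Both groups act transitively on $U$ over $S$.}
Let $x \in \Mat_n(R)$ have characteristic polynomial $t^n - a$, with
$a = \lambda^n$. By the Cayley--Hamilton theorem and \eqref{eq-split}, the module
$R^n$ is the direct sum of the submodules $\ker(x - \zeta^i\lambda)$. These are
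therefore projective, and they have rank one, as one sees over the residue
fields of $R$. So $x$ is locally conjugate to
$\diag(\zeta\lambda, \ldots, \zeta^n\lambda)$. The same holds for $c$, and hence
$x$ is locally conjugate to $c$. After adjoining an $n$-th root of its
determinant, we may rescale the conjugating matrix so that it lies in $\SL_n$.

\emph{The two stabilisers of $c$ are isomorphic.}
A matrix commuting with $c$ is an $E_R$-linear endomorphism of $E_R$, that is, an
element of $E_R$. So the stabiliser of $c$ in $\GL_n$ is the torus $T$ over $S$
with $T(R) = E_R^\times$, on which the determinant is the norm. The stabilisers
in $G$ and $\SL_n$ are $T/\GGm$ and the kernel $T^1$ of the norm, respectively.
Consider the homomorphism
\[
T/\GGm \to T^1, \qquad u \mapsto u/\sigma(u)
\]
of Hilbert's Theorem~90, which is defined over $S$. Locally, in the coordinates
\eqref{eq-split}, it is the map
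\[
(u_1 : \cdots : u_n) \mapsto (u_1/u_2,\, u_2/u_3,\, \ldots,\, u_n/u_1).
\]
This has the inverse taking $(v_1, \ldots, v_n)$ to the point with coordinates
$u_i = v_i v_{i + 1} \cdots v_n$. Thus the homomorphism is an isomorphism over
$S$.

By \eqref{eq-orbit}, we now have
\[
[U/G] \simeq \BB_S(T/\GGm) \simeq \BB_S T^1 \simeq [U/\SL_n].
\]
The last stack is $[(U \times \GGm)/\GL_n]$, where $\GL_n$ acts on
$\GGm = \GL_n/\SL_n$ through the determinant. Hence \eqref{eq-gl} gives
\[
(\LL - 1)\{U\} = \{\GL_n\}\{[U/G]\} = (\LL - 1)\{G\}\{[U/G]\},
\]
and we cancel the unit $\LL - 1$.
\end{proof}

\section{\texorpdfstring{The classes of $\BB\PGL_2$ and $\BB\PGL_3$}
{The classes of BPGL2 and BPGL3}}
\label{pgl}
We keep the notation and assumptions of the previous section, and look at
$[Z/G]$ a second time, now as a stack over $\BB G$.

\begin{prop}
\label{pgl-cone}
If $n = 2$ or $n = 3$, then $\{[Z/G]\} = \{Z\}\{\BB G\}$, and $\{Z\} - 1$ is a
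unit in $\KSt$.
\end{prop}
\begin{proof}
Let $A$ be a central simple algebra of degree $n$ over a field $F \supset k$, and
let $A_0 \subset A$ be the kernel of the reduced trace. By
Proposition~\ref{gro-fib} with $X = \Spec k$, the first claim follows if
$Z_A \cong Z_F$ for all such $A$.

If $n = 2$, then $Z_A = A_0$ is a vector space of dimension three. This proves
the first claim, and $\{Z\} - 1 = \LL^3 - 1$ is a unit.

If $n = 3$, write the reduced characteristic polynomial of $x \in A_0$ as
$t^3 - q_A(x)t - a$. Then $Z_A$ is the zero locus of the quadratic form $q_A$ on
$A_0$. For a matrix $x = (x_{ij})$ of trace zero, substituting
$x_{33} = -x_{11} - x_{22}$ shows that this form is
\begin{equation}
\label{eq-form}
\begin{split}
q(x) &= \sum_{i < j}(x_{ij}x_{ji} - x_{ii}x_{jj}) \\
&= (x_{11} - \zeta x_{22})(x_{11} - \zeta^2 x_{22})
+ x_{12}x_{21} + x_{13}x_{31} + x_{23}x_{32},
\end{split}
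\end{equation}
which is hyperbolic of dimension eight. Since $A$ is split by an extension of odd
degree, Springer's theorem shows that $q_A$ is hyperbolic as well. Hence
$Z_A \cong Z_F$.

By \eqref{eq-form}, the cone $Z$ is the hypersurface
$y_1z_1 + \cdots + y_4z_4 = 0$ in $\Aff^4 \times \Aff^4$. Its projection to the
first factor is a vector bundle of rank three over $y \neq 0$ and has fibre
$\Aff^4$ over $y = 0$. Therefore
\[
\{Z\} - 1 = (\LL^4 - 1)\LL^3 + \LL^4 - 1 = (\LL^4 - 1)(\LL^3 + 1).
\]
This is a unit, since $\LL^3 + 1$ divides $\LL^6 - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{pgl-cone} and the stratification of $Z$ give
\[
\{Z\}\{\BB G\} = \{[Z/G]\} = \{\BB G\} + \{[N/G]\} + \{[U/G]\}.
\]
Subtract $\{\BB G\}$ and multiply by $\{G\}$. By Propositions~\ref{cone-nil}
and~\ref{cone-kum}, we obtain
\[
\bigl(\{Z\} - 1\bigr)\{G\}\{\BB G\} = \{N\} + \{U\} = \{Z\} - 1.
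\]
As $\{Z\} - 1$ is a unit, it follows that $\{G\}\{\BB G\} = 1$.
\end{proof}

\begin{remark}
The formula also holds when $k$ has characteristic $n \in \{2, 3\}$. Let $Z'$ be
the scheme of matrices with characteristic polynomial of the form $t^n - t - a$.
The proof of Proposition~\ref{cone-kum} applies to all of $Z'$, with
$S = \Spec k[a]$, with $\sigma(t) = t + 1$ and with roots $\lambda + i$ in place
of $\zeta^i\lambda$. It gives $\{Z'\} = \{G\}\{[Z'/G]\}$. By
Proposition~\ref{gro-fib}, it remains to see that $Z'_A \cong Z'_F$ for all $A$
and that $\{Z'\}$ is a unit.

For $n = 2$, the scheme $Z'_A$ is the affine hyperplane of elements of reduced
trace one, so it is $\Aff^3_F$. For $n = 3$, it is the quadric $q_A = 1$ in
$A_0$, and \eqref{eq-form} holds with $\zeta = 1$. The radical of $q_A$ is thus
the line of scalars. Let $\bar q_A$ and $\bar q_F$ be the non-degenerate forms
induced modulo scalars, for $A$ and for $\Mat_n(F)$. The form
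$\bar q_A \perp -\bar q_F$ is hyperbolic by Springer's theorem, so
$\bar q_A \cong \bar q_F$ by Witt cancellation, and $Z'_A \cong Z'_F$. Finally,
$Z'$ is the product of $\Aff^1$ with the quadric
$w^2 + y_1z_1 + y_2z_2 + y_3z_3 = 1$. Separating $y \neq 0$ from $y = 0$ gives
$\{Z'\} = \LL\bigl((\LL^3 - 1)\LL^3 + 2\LL^3\bigr) = \LL^4(\LL^3 + 1)$, which is
a unit.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bergh}
Daniel Bergh.
\newblock Motivic classes of some classifying stacks.
\newblock {\em J. Lond. Math. Soc. (2)}, 93(1):219--243, 2016.
\newblock arXiv:1409.5404.

\bibitem{dy}
Ajneet Dhillon and Matthew~B. Young.
\newblock The motive of the classifying stack of the orthogonal group.
\newblock {\em Michigan Math. J.}, 65(1):189--197, 2016.

\bibitem{ekedahl}
Torsten Ekedahl.
\newblock The {G}rothendieck group of algebraic stacks.
\newblock arXiv:0903.3143, 2009.

\bibitem{ekm}
Richard Elman, Nikita Karpenko, and Alexander Merkurjev.
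\newblock {\em The algebraic and geometric theory of quadratic forms},
  volume~56 of {\em Colloquium Publications}.
\newblock American Mathematical Society, Providence, RI, 2008.

\bibitem{gs}
Philippe Gille and Tam\'as Szamuely.
\newblock {\em Central simple algebras and {G}alois cohomology}, volume 101 of
  {\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, 2006.

\bibitem{pt}
Roberto Pirisi and Mattia Talpo.
\newblock On the motivic class of the classifying stack of $G_2$ and the spin
  groups.
\newblock arXiv:1702.02649, 2017.

\bibitem{tv}
Mattia Talpo and Angelo Vistoli.
\newblock The motivic class of the classifying stack of the special orthogonal
  group.
\newblock {\em Bull. Lond. Math. Soc.}, 49(5):818--823, 2017.

\bibitem{vezzosi}
Gabriele Vezzosi.
\newblock On the {C}how ring of the classifying stack of
  $\PGL_{3,\mathbb{C}}$.
\newblock {\em J. Reine Angew. Math.}, 523:1--54, 2000.

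\bibitem{vistoli}
Angelo Vistoli.
\newblock On the cohomology and the {C}how ring of the classifying space of
  $\PGL_p$.
\newblock {\em J. Reine Angew. Math.}, 610:181--227, 2007.

\end{thebibliography}
\end{document}
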